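\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}

\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ex}{Ex}

\title[On unavoidable subsequences of quiddity cycles]
{On unavoidable subsequences of quiddity\\ cycles and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a set of at most $(2+\sqrt5)^{\ell-1}$ sequences of length $\ell$, one of which occurs in the interior of every quiddity sequence of length at least $\ell+2$. This is optimal up to a constant factor. If one works with cycles and admits finitely many exceptions, then the base becomes strictly smaller, but it does not drop below $4.23$. As an application, we find the order of growth of the smallest minimal exclusion sets for integer continued fractions, and we prove a conjecture of Short, Stanier, van Son, and Zabolotskii.
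\end{abstract}

\maketitle

\section{Introduction}

Triangulate a convex $n$-gon and let $c_i$ count the triangles at its $i$-th vertex. Following Conway and Coxeter \cite{CC73}, we call $(c_1,\ldots,c_n)$ a \emph{quiddity sequence}. Its class under rotations and reflections is a \emph{quiddity cycle}. A sequence \emph{contains} its consecutive subsequences, and a cycle contains whatever one of its representatives contains.

Cuntz \cite[Thm.\ 1.1]{Cu18} gave a recursion which produces, for each $\ell$, a finite set $E$ of cycles and a finite set $F$ of sequences of length at least $\ell$, so that each quiddity cycle outside $E$ contains a member of $F$. His theorem does not bound $E$ or $F$. We determine how small $F$ can be. Throughout,
\[ \ph:=\frac{1+\sqrt5}{2},\qquad \gamma:=\ph^3=2+\sqrt5=4.236\ldots \]

\begin{theor}[Thm.\ \ref{upper} and Thm.\ \ref{lower}]\label{main}
For every $\ell\in\NN$ there is an explicit set $F_\ell\subset\NN^\ell$ with
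\[ |F_\ell|\le\gamma^{\ell-1} \]
such that, for every quiddity sequence $(c_1,\ldots,c_n)$ with $n\ge\ell+2$, the interior $(c_2,\ldots,c_{n-1})$ contains an element of $F_\ell$. Every subset of $\NN^\ell$ with this property has at least $\kappa\gamma^\ell$ elements, where $\kappa>0$ is an absolute constant.
\end{theor}

\noindent
So the only exceptions are the sequences whose interior is too short, and neither rotations nor reflections are needed. A statement about interiors, for short subsequences, is what enters the classification of affine Nichols algebras in \cite{Cu18}. The case $\ell=3$ of our theorem reads:

\begin{corol}\label{three}
The interior of a quiddity sequence of length at least $5$ contains one of
\begin{gather*}
(1,2,2),\ (2,2,1),\ (2,1,3),\ (3,1,2),\ (1,3,1),\\
(1,2,3),\ (1,3,2),\ (2,1,4),\ (4,1,2),\ (2,1,5).
\end{gather*}
\end{corol}

The lower bound in Theorem \ref{main} does not apply if we use all the freedom allowed in \cite[Thm.\ 1.1]{Cu18}. Let $e(\ell)$ be the least size of a set of sequences of length at least $\ell$ such that all but finitely many quiddity cycles contain one of them. One might expect that $e(\ell)^{1/\ell}$ tends to $\gamma$ as well. This is false, but only by a small amount:

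\begin{theor}[Thm.\ \ref{elower} and Thm.\ \ref{eupper}]\label{maine}
There is a $\delta>0$ such that for all large $\ell$,
\[ 4.23^\ell\le e(\ell)\le(\gamma-\delta)^\ell. \]
\end{theor}

\noindent
This fixes the base to two decimal places. We do not know its exact value, nor whether $e(\ell)^{1/\ell}$ converges.

The closest work since \cite{Cu18} is that of Short, Stanier, van Son, and Zabolotskii \cite{SSSZ}. They show that local convergence criteria for integer continued fractions, called \emph{exclusion sets}, are governed by subsequences of quiddity sequences. They classify the minimal exclusion sets of length two, and they conjecture that the smallest ones of length three have thirteen positive elements \cite[Conj.\ 2.3]{SSSZ}. We prove this, and we obtain the order of magnitude for all lengths:

\begin{theor}[Thm.\ \ref{exclusion}]
The least number of positive elements of a minimal exclusion set of length $\ell$ over the integers is $\Theta(\gamma^\ell)$. For $\ell=3$ it is $13$.
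\end{theor}

For arbitrary words over a finite alphabet, the size of the smallest unavoidable set of constant length was found by Mykkeltveit \cite{My72}; see also \cite{CHP04}. There the lower bound comes from the cyclic shifts of a word, and our proof of Theorem \ref{lower} is an analogue of that argument.

In Section \ref{sec:trees} we translate subsequences into pieces of binary trees. Section \ref{sec:main} contains the proof of Theorem \ref{main}, and Section \ref{sec:exc} that of Theorem \ref{maine}. Continued fractions are treated in the last section.

\section{Quiddity cycles and trees}\label{sec:trees}

\begin{defin}
A \emph{tree} is either a single leaf $\bullet$ or an ordered pair $(A,B)$ of trees joined at a root node. A \emph{subtree} consists of a node and all its descendants. We write $|T|$ for the number of leaves of $T$, and $\lambda(T)$, $\rho(T)$ for the depths of its first and last leaf. The \emph{word} $w(T)\in\NN^{|T|-1}$ has as its $i$-th entry the number of inner nodes on the path from the $i$-th leaf to the next one. Thus
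\begin{equation}\label{wrec}
w((A,B))=(w(A),\ \rho(A)+\lambda(B)+1,\ w(B)).
\end{equation}
\end{defin}

\begin{remar}
Rooting the dual tree of a triangulation at the side between the vertices $n$ and $1$ shows that the quiddity sequences of length $n$ are exactly the sequences $(\lambda(T),w(T),\rho(T))$ with $|T|=n-1$. So their interiors are the words of trees. We regard the root side as an extra edge above the root, so that every inner node has three edges.
\end{remar}

In all generating functions, $x$ marks leaves. Trees are counted by
\[ y=\frac{1-\sqrt{1-4x}}{2}=x+y^2, \]
and at $x=1/\gamma$ we have $y=\ph^{-2}$ and $1-y=\ph^{-1}$.

\begin{defin}
An \emph{interval} $I$ is a nonempty set of consecutive leaves of a tree $T$. Its word $w(I)$ is the corresponding subsequence of $w(T)$, of length $|I|-1$. Follow the path from the first to the last leaf of $I$. At each inner node, the third edge either leads to a subtree with all its leaves in $I$, called a \emph{block}, or leads to no leaf of $I$, and is then called a \emph{stub}. The ordered list of these blocks (as trees) and stubs is the \emph{code} of $I$. We denote the number of stubs by $H(I)$ and the number of blocks by $K(I)$.
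\end{defin}

\begin{lemma}\label{code}
The word and the code of an interval determine each other.
\end{lemma}
\begin{proof}
The code describes the unrooted plane tree formed by the stubs and the paths between the leaves of $I$, and this tree determines $w(I)$. Conversely, suppose that this tree is known for the first $i$ leaves of $I$. The path from the $i$-th leaf to the next one turns the same way at every node. So it follows known edges until it enters a stub, and afterwards it meets only new nodes. Their number is given by the $i$-th entry of $w(I)$.
\end{proof}

We also use a form of the classical {\L}ukasiewicz encoding (see \cite[Sect.\ I.5]{FS09}).

\begin{defin}
The \emph{height} $b_i$ of the $i$-th leaf of a tree $B$ is the number of left edges on the path from the root to this leaf. If $b=(b_1,\ldots,b_n)$ is the sequence of heights and $b_j=h$, then we call $(b_1,\ldots,b_j)$ a \emph{beginning} and $(b_{j+1},\ldots,b_n)$ an \emph{ending} of \emph{level} $h$. We write $|v|$ for the length of a sequence $v$, and $vR$ for a concatenation.
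\end{defin}

\begin{remar}\label{luk}
The numbers $b_1$ and $b_{i}-b_{i-1}+1$, $i>1$, count the inner nodes whose first leaf is a given one. Hence $B\mapsto b$ is a bijection onto the sequences with $b_{i+1}\ge b_i-1$ and $b_i>0$ for $i<n$, and $b_n=0$.

Call the path from the root to the $j$-th leaf the \emph{spine}. The beginning $(b_1,\ldots,b_j)$ describes the spine and the trees hanging to its left. The $h$ left edges of the spine divide these trees into $h+1$ \emph{groups}, each an arbitrary list of trees. The ending describes the $h$ trees hanging to the right. So beginnings and endings of level $h$ can be combined freely, and their generating functions are
\begin{equation}\label{gf}
\frac{x}{(1-y)^{h+1}}\qquad\text{and}\qquad y^h .
\end{equation}
\end{remar}

\begin{defin}
For $T=(A,B)$, we always denote by $b$ the height sequence of $B$, and by $a$ the height sequence of the mirror image of $A$. Both are thus read from the middle outwards, and $a$ counts right edges. Let $u$ and $v$ be beginnings of $a$ and $b$. The last $|u|$ leaves of $A$ and the first $|v|$ leaves of $B$ form an interval. By Remark \ref{luk}, its word depends only on $u$ and $v$. We denote it by $w(u\mid v)$.
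\end{defin}

A word does not in general reveal the position of the root, but it does so under a balance condition:

\begin{lemma}\label{root}
If $w(u\mid v)=w(u'\mid v')$, $\max u=\max v$, and $\max u'=\max v'$, then $u=u'$ and $v=v'$.
\end{lemma}
\begin{proof}
By Lemma \ref{code}, the two intervals have the same code. The two roots $r,r'$ are nodes with a stub on the path from the first to the last leaf. If $r=r'$, we are done. Otherwise we may assume that $r$ comes before $r'$. Consider a leaf recorded in $u$. It is also recorded in $u'$, and the path from $r'$ to it passes through $r$. At $r$ this path takes the right edge, because the stub leads to leaves preceding the interval. From then on it agrees with the path used for $u$. Hence $\max u'>\max u$. Symmetrically $\max v>\max v'$, a contradiction.
\end{proof}

\section{Subsequences of quiddity sequences}\label{sec:main}

We fix $\ell\in\NN$ and put $N:=\ell+1$.

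\begin{defin}
A \emph{window} is an interval of $N$ leaves. A tree $T=(A,B)$ is \emph{critical} if $|T|\ge N$ and $|A|,|B|<N$. From each critical tree we select
\[ \text{its first window if }\max a\ge\max b,\qquad\text{its last window otherwise.} \]
We let $F_\ell$ be the set of words of the selected windows.
\end{defin}

\begin{examp}
Let $\ell=3$. The five trees with four leaves give the first line of Corollary \ref{three}. The other critical trees have the words
\begin{gather*}
(1,\underline{4,1,2}),\quad(\underline{1,3,2},1),\quad(\underline{1,2,3},1),\quad(\underline{2,1,4},1),\\
(1,2,\underline{4,1,2}),\quad(\underline{1,2,3},2,1),\quad(\underline{2,1,5},1,2),\quad(\underline{2,1,4},2,1).
\end{gather*}
The selected parts are underlined and give the second line.
\end{examp}

\begin{theor}\label{upper}
The word of every tree with at least $N$ leaves contains an element of $F_\ell$, and $|F_\ell|\le\gamma^{\ell-1}$.
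\end{theor}
\begin{proof}
A smallest subtree with at least $N$ leaves is critical. This proves the first claim.

Suppose that the first window of a critical tree is selected. Its word is $w(a\mid v)$, where $v$ is a beginning of $b$, of level $h\le\max b\le\max a$. The sequence $a$ reaches $0$ and never drops by more than $1$. So $h$ occurs in $a$ at or after a maximal entry. Cutting there, we get $a=uR$ with $u$ and $R$ of level $h$, and $\max u=\max a\ge\max v$.

If the last window is selected, then the same argument writes its word as $w(u\mid vR)$, with $u,v,R$ of a common level and $\max u<\max v$.

In both cases $|u|+|v|+|R|=N$, and the triple $(u,v,R)$ determines the case and hence the word. By \eqref{gf}, the triples are counted by
\[ \sum_{h\ge0}\frac{x^2y^h}{(1-y)^{2h+2}}=\frac{x^2}{(1-y)^2-y}=\frac{x^2}{1-(x+2y)}=:x^2\sum_{n\ge0}g_nx^n. \]
Thus $|F_\ell|\le g_{\ell-1}$. Write $x+2y=\sum_{i\ge1}f_ix^i$. Then $f_i\ge0$ and $\sum f_i\gamma^{-i}=\ph^{-3}+2\ph^{-2}=1$. From $g_0=1$ and $g_n=\sum_{i=1}^n f_ig_{n-i}$ we get $g_n\le\gamma^n$ by induction.
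\end{proof}

\begin{remar}
The numbers $g_n=1,3,11,43,173,\ldots$ form the sequence A026671 of \cite{OEIS}.
\end{remar}

\begin{theor}\label{lower}
There is a constant $\kappa>0$ with the following property. If $F\subset\NN^\ell$, and if the word of every tree with at least $N$ leaves contains an element of $F$, then $|F|\ge\kappa\gamma^\ell$.
\end{theor}
\begin{proof}
We construct many trees, no two of which have windows with the same word. Let $h\ge1$. Take beginnings $u,v$ of level $h$ in which all entries but the last are less than $h$. Take an ending $R=(R_1,\ldots,R_t)$ of level $h$ in which all entries are less than $h$. We require $|u|+|v|+t=N$. Put $R_0:=h$ and
\[ R^*_j:=h-R_{t-j}\qquad(0\le j\le t). \]
The differences of this sequence are those of $R_0,\ldots,R_t$ in reverse order. Also $R_0^*=h$, $R^*_t=0$, and $0<R^*_j<h$ otherwise. So $R^*=(R^*_1,\ldots,R^*_t)$ is an ending of level $h$. Let $T(u,v,R)$ be the tree with $a=uR$ and $b=vR^*$. It has $N+t$ leaves, and the words of its windows are
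\[ w\big(u\,(R_1,\ldots,R_{t-j})\ \big|\ v\,(R^*_1,\ldots,R^*_j)\big),\qquad 0\le j\le t. \]
Both arguments have maximum $h$, so by Lemma \ref{root} they can be recovered from the word. Each of them has exactly one entry $h$, which marks the end of $u$ or $v$. The remaining entries give $t$, $j$, $R_1,\ldots,R_{t-j}$, and $R_{t-j},\ldots,R_{t-1}$. Hence any one of these words determines $(u,v,R)$. Therefore $|F|\ge k_N$, where $k_N$ is the number of such triples.

To count them we use the generating functions for trees of bounded height, as in \cite{BKR72}. Let $y_i$ count the trees in which all heights are less than $i$. Then $y_0=0$ and $y_i=x+y_{i-1}y_i$. Hence
\[ y_i=\frac{x}{1-y_{i-1}}=\frac{xp_i}{p_{i+1}},\qquad\text{where}\quad p_i:=\frac{(1-y)^i-y^i}{1-2y}, \]
because $p_0=0$, $p_1=1$, and $p_{i+1}=p_i-xp_{i-1}$. The $i$-th tree of an ending has $h-i$ left edges above it. So the admissible $R$ are counted by $y_1\cdots y_h=x^h/p_{h+1}$. A tree hanging to the left after $j$ left edges of the spine has $j+1$ left edges above it. So the admissible $u$ are counted by $x\prod_{i=0}^{h-1}(1-y_i)^{-1}=x/p_{h+1}$. With $q:=y/(1-y)$ and $Z:=x/(1-y)^3$ we obtain
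\[ \sum_Nk_Nx^N=\sum_{h\ge1}\frac{x^{h+2}}{p_{h+1}^3}=x^2(1-q)^3\sum_{h\ge1}\frac{Z^h}{(1-q^{h+1})^3}. \]
The series $q$ and $Z=x+3x^2+\ldots$ have nonnegative coefficients and converge for $|x|<1/4$. At $x=1/\gamma$ their values are $1/\ph$ and $1$. On a closed disc of radius slightly larger than $1/\gamma$ we thus have $|q|<1$ and $|qZ|<1$, and the only zero of $1-Z$ is a simple one at $1/\gamma$. On this disc, our series differs from $x^2(1-q)^3Z/(1-Z)$ by a holomorphic function. Hence $k_N\gamma^{-N}$ has a positive limit. Since $F$ is nonempty for every $\ell$, the theorem follows.
\end{proof}

\section{Finite sets of exceptions}\label{sec:exc}

\subsection{A lower bound}

We now need arbitrarily long cycles which avoid a given set. They consist of a periodic trunk with a fork at each end.

\begin{theor}\label{elower}
For all large $\ell$ we have $e(\ell)\ge4.23^\ell$.
\end{theor}
\begin{proof}
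A \emph{tile} is a descending path of inner nodes, each carrying a tree on its left or on its right. We require that the first node carries a single leaf on the left and the second a single leaf on the right. These two leaves are the \emph{markers}. A \emph{stack} consists of tiles placed one below the other, followed by a last tile which has only its markers. The word of the interval from a marker to the next marker on the same side is a \emph{piece}. By Lemma \ref{code}, a piece determines the trees on its side of the upper tile, and also the order in which left and right trees follow each other in that tile.

Fix a large integer $M$. We use two kinds of tiles, each chosen uniformly at random. Apart from the markers,
\begin{itemize}
\item a \emph{trunk tile} has on each side $2M$ trees with a total of $3M$ leaves;
\item a \emph{leg tile} has on its \emph{outer} side $29M$ trees with a total of $77M$ leaves, and on its \emph{inner} side any number of trees with a total of $60M$ leaves.
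\end{itemize}
So there are trunk, inner, and outer pieces, of lengths $3M+1$, $60M+1$, and $77M+1$. The \emph{datum} of a trunk or inner piece is the list of trees on its side together with the order of left and right. The datum of an outer piece is only its list of trees. Every datum is uniformly distributed, and the two data of a leg tile are independent. The numbers of possible data are, respectively,
\[ \binom{4M}{2M}[x^{3M}]\,y^{2M},\qquad[x^{60M}]\,(1-y)^{-29M-1},\qquad[x^{77M}]\,y^{29M}. \]
We have $[x^s]\,y^k=\frac{k}{2s-k}\binom{2s-k}{s}$ and $(1-y)^{-1}=y/x$. By Stirling's formula, the logarithms of these numbers, divided by the lengths of the pieces, tend for $M\to\infty$ to
\begin{align*}
\ln(16/3)&=1.67397\ldots,\\
(149\ln149-89\ln89-60\ln60)/60&=1.67397\ldots,\\
(125\ln125-77\ln77-48\ln48)/77&=1.0811\ldots
\end{align*}
We choose $M$ so that the three quotients exceed $1.67395$, $1.67395$, and $1.0811$.

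Let $p:=\lceil\ell/(197M+3)\rceil$. Let $T=(A,B)$, where $A$ and $B$ are stacks of $p$ leg tiles each, closed at the bottom by a leaf, and with their inner sides facing each other. Choose $\ell$ trunk tiles. All these $2p+\ell$ tiles are independent. Let $S_j$ be the stack in which the list of trunk tiles is repeated $j$ times, with a copy of $T$ attached at the bottom. Let $c^{(j)}$ be the quiddity cycle of the tree $(T,S_j)$. Apart from a bounded number of entries, it runs twice through the pattern
\[ p\text{ outer},\quad 2p\text{ inner},\quad p\text{ outer},\quad j\ell\text{ trunk pieces}. \]
For $j\ge2$, all $c^{(j)}$ contain the same sequences of length $\ell$.

Fix $\ell$ cyclically consecutive positions in $c^{(2)}$. All but $O(1)$ of them belong to pieces which lie entirely within these positions. The positions do not meet both copies of $T$, both sides of the trunk, or two copies of a trunk tile. So the data of these pieces are independent. At most $p$ of the pieces are outer ones, since $(p+1)(77M+1)+2p(60M+1)>\ell$. They cover at most $\frac{77}{197}\ell+O(1)$ positions. Hence the probability of seeing a prescribed sequence at our positions is $O(\exp(-\mu\ell))$, where
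\[ \mu:=\frac{120\cdot1.67395+77\cdot1.0811}{197}=1.44222\ldots>1.44220\ldots=\ln4.23. \]

Now let $F$ consist of at most $4.23^\ell$ sequences of length at least $\ell$. Shorten them to length $\ell$ and add their reversals. Since $c^{(2)}$ has length $O(\ell)$, it contains one of the resulting sequences with probability $O(\ell\cdot4.23^\ell\exp(-\mu\ell))$. This is less than $1$ for large $\ell$. So for some choice of tiles, none of the cycles $c^{(j)}$, $j\ge2$, contains an element of $F$.
\end{proof}

\subsection{An upper bound}

The critical trees which account for the base $\gamma$ all have nearly the same shape. We show that a tree with $2N$ or more leaves cannot be built around this shape alone.

\begin{theor}\label{eupper}
There is a $\delta>0$ with the following property. For every large $\ell$ there is a set $F\subset\NN^\ell$ with $|F|\le(\gamma-\delta)^\ell$, such that the interior of every quiddity sequence of length at least $2\ell+3$ contains an element of $F$.
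\end{theor}
\begin{proof}
Again $N=\ell+1$. By passing to a subtree, it suffices to treat trees $U$ with $2N\le|U|<4N$. All heights and all entries of words are then less than $4N$. We fix a sufficiently small $\eps>0$ and let $N$ be large in terms of $\eps$. The constants in $O(\eps N)$ are absolute.

Give an object with $n$ leaves the \emph{weight} $\gamma^{-n}$. By \eqref{gf}, and since the $h$ stubs of a code divide its blocks into $h+1$ lists, we have the following bounds for total weights:
\begin{equation}\label{weights}
\begin{array}{ll}
\text{beginnings of level $h$:}&\ph^{h},\\
\text{trees with a marked beginning of level $h$:}&\ph^{-h},\\
\text{codes of intervals with $h$ stubs:}&\ph^{h}.
\end{array}
\end{equation}
Call a set of words of windows \emph{negligible} if its total weight is exponentially small in $N$. We shall name finitely many negligible sets, each consisting of all words which arise in a specified way in any tree $U$. The set $F$ is the union of these sets and their reversals, so it has the required size. We assume that $w(U)$ contains no element of $F$ and derive a contradiction. Since $F$ is closed under reversal, each step has a valid mirror image.

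\smallskip\noindent\emph{Step 1: the shape of critical trees.}
Choose a tree $B$ with a marked beginning $v$ of level $h\le N$ at random, with probability proportional to its weight. The $h+1$ groups and the $h$ trees of the ending (Remark \ref{luk}) are then independent. A tree has $xy'/y=\ph^2$ leaves on average, where $x=1/\gamma$. A group has $y/(1-y)=1/\ph$ trees and $\ph$ leaves on average. These variables have exponential moments, as $1/\gamma<1/4$.

Call $(B,v)$ \emph{regular} if the following hold for all $j$, with errors at most $\eps N$: the first $j$ groups have $j/\ph$ trees and $\ph j$ leaves, and the first $j$ trees of the ending have $\ph^2j$ leaves. By Chernoff's bound there is a $\beta\in(0,\eps)$ such that $(B,v)$ is irregular with probability at most $\ph^{-2\beta N}$. In a regular pair, every tree hanging from the spine has $O(\eps N)$ leaves. Therefore, up to errors $O(\eps N)$:
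\begin{enumerate}
\item[(a)] $|v|=\ph h$ and $|B|=(\ph+\ph^2)h=\ph^3h$;
\item[(b)] $b_i=i/\ph$ for all $i\le|v|$;
\item[(c)] every leaf of $B$ has at most $h/\ph$ right edges above it.
\end{enumerate}

Let $T=(A,B)$ be a critical subtree of $U$. Write the words of its first and last window as $w(a\mid v)$ and $w(u\mid b)$. Let $h$ be the level of $v$ and $h'$ that of $u$. For given $h$ and $h'$, the possible words $w(a\mid v)$ have weight at most $\ph^{h-h'}$ by \eqref{weights}. Those with $(A,u)$ irregular have weight at most $\ph^{h-h'-2\beta N}$. Hence the words with $h'\ge h+\beta N$ are negligible, and so are those with $|h-h'|\le\beta N$ and $(A,u)$ irregular. We put them into $F$.

It follows that $|h-h'|\le\eps N$ and that both $(A,u)$ and $(B,v)$ are regular. Since $N=|A|+|v|$, property (a) gives $h=N/(\ph^3+\ph)+O(\eps N)$. For small $\eps$ this means
\begin{equation}\label{shape}
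|u|,|v|>0.27N,\qquad 0.722N<|A|,|B|<0.725N,\qquad h/\ph<0.106N.
\end{equation}

\smallskip\noindent\emph{Step 2: the neighbourhood of a critical tree.}
Let $J$ be an interval of $U$ with $|J|\le N/4$ which directly follows or precedes the leaves of $T$. We claim:
\begin{gather}
H(J)\ge|J|/\ph-O(\eps N),\label{n1}\\
\text{if }H(J)\le K(J)+4,\text{ then }|J|=O(\eps N).\label{n2}
\end{gather}
Suppose that $J$ follows $T$. The window ending with $J$ consists of the last $i=|u|-|J|\ge1$ leaves of $A$, of $B$, and of $J$. Its word is determined by $(a_1,\ldots,a_i)$, the pair $(B,v)$, the entry between $B$ and $J$, and the code of $J$. By (a) and (b) we have $a_i=h-|J|/\ph+O(\eps N)$. So by \eqref{weights}, for given $|J|$ the first three items have total weight at most
\[ \ph^{-|J|/\ph+O(\eps N)}. \]
By the last line of \eqref{weights}, the words violating \eqref{n1} are negligible if the constant there is large enough.

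Since $y=1/4$ at $x=3/16$, the number of codes of intervals with $n\ge2$ leaves and $H\le K+4$ is at most
\[ \sum_{K<n}2^{2K+5}\,[x^{n-2}]\,y^K\le32n\,(16/3)^n. \]
Their weight is at most $32n\,\ph^{n/2}$, because $16/(3\gamma)<1.26<\sqrt\ph$. As $1/2<1/\ph$, the words violating \eqref{n2} are negligible too, for a large enough constant. We put both sets into $F$, and the claim follows.

\smallskip\noindent\emph{Step 3: the ancestors of a critical tree.}
Let $S(T)$ be the largest subtree of $U$ which contains $T$ and has at most $|T|+N/4$ leaves. We claim that
\begin{equation}\label{anc}
|S(T)|=|T|+O(\eps N).
\end{equation}
Let $J_1,J_2$ be the sets of leaves of $S(T)$ on the two sides of $T$. They belong to $k_1$ and $k_2$ trees hanging from the path between the roots of $S(T)$ and $T$, where $k_1\le k_2$, say. If $J_2$ is nonempty, then $H(J_2)\le k_1+2$ and $K(J_2)\ge k_2-2$. So $|J_2|=O(\eps N)$ by \eqref{n2}. If $J_1$ is nonempty, then $H(J_1)\le k_2+2\le|J_2|+2$. So $|J_1|=O(\eps N)$ by \eqref{n1}.

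\smallskip\noindent\emph{Step 4: the contradiction.}
By \eqref{shape} we have $|S(T)|<2N$, so $S(T)$ has a sibling $C(T)$ in $U$. Choose the critical subtree $T$ so that $|C(T)|$ is minimal, and write $S=S(T)$, $C=C(T)$. We may assume that $C$ lies to the right of $S$. Put
\[ j:=\lfloor N/4\rfloor-(|S|-|T|)=N/4-O(\eps N). \]
Then $j\le|C|$ by the maximality of $S$. Let $z$ be the height of the $j$-th leaf of $C$ within $C$. Let $J$ be the interval which starts directly after $T$ and ends at this leaf. By \eqref{anc} we have $H(J)\le z+O(\eps N)$. Since $1/(4\ph)>0.154$, inequality \eqref{n1} gives
\begin{equation}\label{high}
z>0.15N.
\end{equation}

Suppose that $|C|\ge N$. Then $C$ has a critical subtree $T'=(A',B')$. If $S(T')$ were a proper subtree of $C$, then $C(T')$ would be smaller than $C$. Hence $S(T')$ contains $C$, and $|C|=|T'|+O(\eps N)$ by \eqref{anc}. So the $j$-th leaf of $C$ lies in $A'$. The mirror image of (c) and \eqref{shape} give $z<0.11N$, which contradicts \eqref{high}.

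Thus $|C|<N$. Consider the last window of the subtree $(S,C)$. It has $N-|C|\le3N/4+O(\eps N)$ leaves in $S$. By \eqref{shape}, its first leaf lies outside $T$, or in $B$, or among the last $0.03N$ leaves of $A$. By \eqref{anc}, (c), and (b), this leaf has in each case fewer than $0.11N$ right edges above it in $S$. So the word of the window is determined by a beginning of level less than $0.11N$ and a tree with a marked beginning of level greater than $0.15N$. By \eqref{weights}, all such words together have weight at most $(4N)^2\ph^{-0.04N}$. This is the last negligible set that we put into $F$, and it gives the contradiction.
\end{proof}

\section{Exclusion sets for continued fractions}

\subsection{Trimmed sequences}

\begin{defin}[Compare \cite{SSSZ}]
A \emph{trimmed sequence} is a quiddity sequence of length at least $3$ with its last entry removed, that is, a sequence $(\lambda(T),w(T))$ with $|T|\ge2$. For $\ell\ge2$, let $m(\ell)$ be the least size of a set $F\subset\NN^\ell$ such that every trimmed sequence of length at least $\ell$ contains an element of $F$.
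\end{defin}

\begin{propo}\label{morder}
We have $m(\ell)=\Theta(\gamma^\ell)$.
\end{propo}
\begin{proof}
For the upper bound, add to $F_\ell$ the trimmed sequences of length $\ell$, of which there are fewer than $4^\ell$. For the lower bound, delete the first entry of each element of $F$. The resulting set satisfies the hypothesis of Theorem \ref{lower} for $\ell-1$.
\end{proof}

The next lemma uses doubled polygons like those in \cite[Fig.\ 2]{SSSZ}.

\begin{lemma}\label{glue}
Let $X$ be a set of sequences with entries at most $M$, where $M\ge\ell$. Assume that every trimmed sequence of length at least $\ell$ contains an element of $X$. If $\lambda(T)+\rho(T)>M$, then $|T|>\ell$ and $w(T)$ contains an element of $X$.
\end{lemma}
\begin{proof}
We have $|T|\ge\lambda(T)+\rho(T)>\ell$. Gluing two copies of the polygon along the root side shows that $(w(T),\lambda(T)+\rho(T),w(T))$ is a trimmed sequence. It contains an element of $X$, and this element cannot use the middle entry.
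\end{proof}

Given trees $A$ and $B$, put $T_0:=A$ and $T_{j+1}:=(T_j,B)$. By \eqref{wrec}, the words $w(T_j)$ are initial parts of the infinite sequence
\[ w(A),\ \rho(A)+\lambda(B)+1,\ w(B),\ \rho(B)+\lambda(B)+2,\ w(B),\ \ldots \]
which we call a \emph{fan}. Since $\lambda(T_j)\to\infty$, every fan contains an element of a set $X$ as in Lemma \ref{glue}. By symmetry, so does every reversed fan.

\begin{propo}\label{mthree}
We have $m(3)=12$.
\end{propo}
\begin{proof}
We write triples as strings of digits. The ten triples of Corollary \ref{three}, together with the trimmed sequences $121$ and $212$, show that $m(3)\le12$.

Suppose that a set $F$ with at most $11$ elements suffices. It contains $121$ and $212$. The trimmed sequence $(1,2,2,1)$, the fan $1,2,2,2,\ldots$, and the reversal of this fan show that $F$ contains at least two of $122$, $221$, $222$. Moreover, $F$ meets each row of the following table.
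\[
\begin{array}{l|l}
\text{cycle, fan, or reversed fan}&\text{triples, read from left to right}\\
\hline
(1,2,4)^3&124,\ 241,\ 412\\
(2,1,3,4)^3&213,\ 134,\ 342,\ 421\\
(1,3,3,1,2,5)^2&133,\ 331,\ 312,\ 125,\ 251,\ 513\\
(1,3,2,1,6)^3&132,\ 321,\ 216,\ 161,\ 613\\
2,1,4,1,4,1,\ldots&214,\ 141,\ 414\\
\ldots,2,1,5,2,1,5,1,2&215,\ 152,\ 521,\ 151,\ 512\\
\ldots,1,2,3,1,7,1,2,3,1,3&123,\ 231,\ 317,\ 171,\ 712,\ 313
\end{array}
\]
Exponents denote repetition. The first four rows are quiddity cycles, as one sees by removing ears. The last three are, up to reversal, the fans with $(w(A),w(B))$ equal to $(\emptyset,(1))$, $((2,1),(1,2))$, and $(\emptyset,(1,3,2,1))$.

The seven rows are disjoint, and they contain none of the five triples mentioned before. As $2+2+7=11$, the set $F$ has exactly one element in each row, and no element which has not been listed. In particular $131,314,413,142\notin F$. The trimmed sequence $(2,1,3,1)$ now forces $213\in F$, so $421\notin F$. The cycle $(1,3,1,4)^2$ forces $141\in F$, so $214\notin F$. But the only triples in the quiddity sequence $(2,1,4)^3$ are $214$, $142$, and $421$. This is a contradiction.
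\end{proof}

\subsection{Minimal exclusion sets}

\begin{defin}[See \cite{SSSZ}]
Let $X$ be a set of finite integer sequences. Denote by $\Ex(X)$ the set of integer continued fractions
\[ [d_0,d_1,\ldots]=d_0-1/(d_1-1/(d_2-\cdots)) \]
all of whose tails contain an element of $X$. We call $X$ an \emph{exclusion set} if $(0)\in X=-X$, no element of $X$ contains another one, and $\Ex(X)$ includes all divergent integer continued fractions. The \emph{length} of $X$ is the supremum of the lengths of its elements. A finite exclusion set of length $\ell$ is \emph{minimal} if $\Ex(X)$ is minimal under inclusion among the finite exclusion sets of length $\ell$.
\end{defin}

We use the following result.

\begin{theor}[{\cite[Thm.\ B]{SSSZ}}]\label{thmB}
The set $\widehat X$ consisting of $(0)$, the trimmed sequences, and their negatives is an exclusion set. Moreover, $\Ex(\widehat X)\subseteq\Ex(X)$ for every finite exclusion set $X$.
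\end{theor}

\begin{theor}\label{exclusion}
Let $\ell\ge2$, and let $Q$ be the set of trimmed sequences of length less than $\ell$. The least number of positive elements of a minimal exclusion set of length $\ell$ is $m(\ell)+|Q|$. This number is $\Theta(\gamma^\ell)$, and it equals $13$ for $\ell=3$.
\end{theor}
\begin{proof}
Let $X$ be finite. Then $\Ex(X')\subseteq\Ex(X)$ if and only if each $s\in X'$ contains an element of $X$. To see the necessity, consider $[d,s,d,s,\ldots]$ with $d$ large. In particular, a finite exclusion set $X$ is determined by $\Ex(X)$, and by Theorem \ref{thmB} every trimmed sequence contains an element of $X$.

Call a finite set $F\subset\NN^\ell$ \emph{admissible} if each of its elements occurs in a trimmed sequence, and each trimmed sequence of length at least $\ell$ contains an element of $F$. The least size of such a set is $m(\ell)$. No trimmed sequence contains another one, since $\widehat X$ is an exclusion set. So no element of $F$ contains an element of $Q$, and
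\[ X_F:=\{(0)\}\cup\pm(F\cup Q) \]
is an exclusion set of length $\ell$, because $\Ex(\widehat X)\subseteq\Ex(X_F)$.

We claim that for every finite exclusion set $X$ of length $\ell$ there is an admissible $F$ with $\Ex(X_F)\subseteq\Ex(X)$. Let $M\ge\ell$ bound the entries occurring in $X$. Let $F$ consist of all subsequences of trimmed sequences which have length $\ell$, have entries at most $2M+1$, and contain an element of $X$. We have to find an element of $F$ in $(\lambda(T),w(T))$ whenever $|T|\ge\ell$. Call a subtree of $T$ \emph{large} if it has more than $\ell$ leaves and its word contains an element of $X$. By Lemma \ref{glue}, all other subtrees satisfy $\lambda+\rho\le M$. If $T$ has a large subtree, then by \eqref{wrec} the word of a smallest one has entries at most $2M+1$, so it contains an element of $F$. Otherwise all entries of $(\lambda(T),w(T))$ are at most $2M+1$, and this sequence contains an element of $X$, hence one of $F$. This proves the claim.

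If $X$ is minimal, then the claim gives $X=X_F$. So $X$ has at least $m(\ell)+|Q|$ positive elements. Conversely, let $G$ be admissible with $|G|=m(\ell)$, and let $X$ be a finite exclusion set of length $\ell$ with $\Ex(X)\subseteq\Ex(X_G)$. With $F$ as in the claim we get $\Ex(X_F)\subseteq\Ex(X)\subseteq\Ex(X_G)$. This implies $F\subseteq G$, hence $F=G$ and $\Ex(X)=\Ex(X_G)$. Thus $X_G$ is minimal.

Finally, $|Q|<4^\ell$, and $Q=\{(1,1)\}$ for $\ell=3$. The last assertions follow from Propositions \ref{morder} and \ref{mthree}.
\end{proof}

\end{document}
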